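\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mad}{\operatorname{mad}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\pchi}{\vec{\chi}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{\Large A Short Proof of the Bounded-Defect Theorem for Proper Orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu and Lu [arXiv:2609.30315] proved that a graph of maximum average degree at most $2k$, split into three parts of internal degree at most $D$, has proper orientation number at most $k+9D+6+\floor{\frac32\ceil{\frac{2D+2}{5}}}$. We give a short proof of the stronger bound
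$$
   \pchi(G)\le k+9D+7,
$$
again with a polynomial-time construction. The proof maintains a single inequality, and the only result it quotes is Hall's marriage theorem. The same tools give $\pchi(G)\le\ceil{\mad(G)/2}+6r-7$ for $r$-colorable graphs with $r\ge2$, which answers a question of Chen, Mohar and Wu. They also give $\pchi(G)\le30+5\sqrt{6\gamma}$ for graphs of Euler genus $\gamma$, without using defective colorings.
\end{abstract}

\section{Introduction}

We consider finite simple graphs. For a vertex set $S$, the subgraph induced by $S$ is $G[S]$, and $N(S)$ is the set of vertices outside $S$ with a neighbor in $S$. The \emph{maximum average degree} $\mad(G)$ is the largest value of $2|E(H)|/|V(H)|$ over the nonempty subgraphs $H$ of $G$.

An orientation is \emph{proper} if adjacent vertices have different outdegrees. The \emph{proper orientation number} $\pchi(G)$ is the least possible maximum outdegree of a proper orientation of $G$. Such orientations always exist, as shown by Borowiecki, Grytczuk and Pil\'sniak~\cite{BGP}, and the parameter was first studied systematically by Ahadi and Dehghan~\cite{AD}.

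Counting edges gives $\pchi(G)\ge\ceil{\mad(G)/2}$. Chen, Mohar and Wu~\cite{CMW} showed that the difference between the two sides is at most $3$ for bipartite graphs and is $O(r\log r/\log\log r)$ for $r$-colorable graphs. Wang, Wang and Yu~\cite{WWY} bounded it by $7$ for $r=3$, and showed that it can be as large as $\floor{5r/2}-2$.

Wu and Lu~\cite[Theorem~1.1]{WL} allowed each of the three color classes to induce a graph of maximum degree at most $D$. They bounded the difference by
\[
   F(D)=9D+6+\floor{\frac32\ceil{\frac{2D+2}{5}}}
\]
and gave a polynomial-time construction. Our purpose is to give a simpler proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
Let $k,D\ge0$ be integers, and let $G$ be a graph with $\mad(G)\le2k$. If $V(G)$ has a partition $(V_1,V_2,V_3)$ with $\Delta(G[V_p])\le D$ for each $p$, then $\pchi(G)\le k+9D+7$. A proper orientation satisfying this bound can be computed from the partition in polynomial time.
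\end{theorem}

Since $1\le\ceil{(2D+2)/5}\le(2D+6)/5$, we have $9D+7\le F(D)\le\floor{48D/5}+8$. Thus Theorem~\ref{thm:main} contains the whole of~\cite[Theorem~1.1]{WL}, and it improves the bound for every $D\ge2$.

We assign outdegrees from the largest value downwards, using potential outdegrees and a base orientation. This framework, and the use of independent-set exchanges and matchings within it, are due to Chen, Mohar and Wu~\cite[Section~3]{CMW}. The version without fractional orientations is that of Wang, Wang and Yu~\cite[Section~3]{WWY}. From Wu and Lu~\cite[Section~3]{WL} we take the use of local search and the idea of keeping track of the neighbors that a vertex has left in its own part.

The simplification lies in how large potentials are brought down. After an initial stage, Wu and Lu treat $V_1$ against $V_3$ while losing ground on $V_2$, then treat $V_2$ against the other two parts, and finish with a separate greedy procedure. Their weights and matching capacities vary with the vertex and the round, and progress is measured by sums of floor functions. We let $V_1$ and $V_2$ alternate in the initial stage. Afterwards one rule treats all three parts at once, down to outdegree $0$: duplicate certain vertices of $V_2$, and take an independent set into which the rest of each color class can be matched. This rule preserves one linear inequality,~\eqref{eq:inv} below, which replaces the variable capacities, the block estimates and the completion argument.

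The same two lemmas settle the case of arbitrarily many colors. Chen, Mohar and Wu~\cite[Question~7.3]{CMW} asked whether the additive term is at most linear in the chromatic number; see also~\cite{WWY}. The answer is yes.

\begin{theorem}\label{thm:linear}
If $G$ is $r$-colorable and $r\ge2$, then $\pchi(G)\le\ceil{\mad(G)/2}+6r-7$.
\end{theorem}

They also conjectured that graphs of orientable genus $g$ satisfy $\pchi(G)=O(\sqrt g)$~\cite[Conjecture~7.4]{CMW}. Wu and Lu deduced this from their theorem and a defective-coloring theorem of Woodall~\cite{Woodall}. We give a direct proof. Recall that a graph is \emph{$d$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $d$.

\begin{theorem}\label{thm:surface}
Every $d$-degenerate graph $G$ satisfies $\pchi(G)\le5d$. In particular, if $G$ has Euler genus $\gamma$, then $\pchi(G)\le30+5\sqrt{6\gamma}$.
\end{theorem}

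Sections~2 and~3 contain the two lemmas, and Section~4 proves Theorem~\ref{thm:main}. Section~5, on which the main proof does not depend, proves Theorems~\ref{thm:linear} and~\ref{thm:surface}.

\section{Orientation tools}

Hall's theorem~\cite{Hall} states that a bipartite graph with sides $X$ and $Y$ has either a matching covering $X$ or a set $S\subseteq X$ with $|N(S)|<|S|$. The augmenting-path algorithm finds one or the other in polynomial time.

Suppose that $\mad(G)\le2k$. Any $m$ edges with $s$ ends in total satisfy $m\le ks$. So, if we take $k$ copies of every vertex, Hall's theorem matches each edge to a copy of one of its ends. Directing each edge away from that end gives an orientation with all outdegrees at most $k$; this is Hakimi's theorem~\cite{Hakimi}. We fix such an orientation and call it the \emph{base orientation}.

\begin{definition}
We build an orientation in \emph{rounds} $j=M,M-1,\ldots,0$, starting with all vertices \emph{unsettled} and all edges unoriented. In round $j$ we choose an independent set of unsettled vertices and \emph{settle} it: we orient all unoriented edges at these vertices so that each of them gets outdegree exactly $j$.

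The \emph{potential} $\pi(v)$ of an unsettled vertex $v$ is its degree in $G$ minus the number of inedges it has received. At the start of round $j$, put $\gap(v)=\pi(v)-j$. In that round, the unsettled vertex $v$ is \emph{active} if $\gap(v)\ge0$, \emph{heavy} if $\gap(v)>0$, and \emph{light} if $\gap(v)\le0$.
\end{definition}

An edge is unoriented exactly when both its ends are unsettled. If a vertex stays unsettled in a round and receives $m$ inedges, its gap changes by $1-m$. In particular, a light vertex stays light if it is inactive or receives an inedge.

We regard the final state as the start of round $-1$, when any unsettled vertex would be heavy. If there is no heavy vertex at that time, we have a proper orientation with maximum outdegree at most $M$.

We use the following condition, which holds initially.
\begin{enumerate}[label=(P)]
\item\label{P} Every outedge of an unsettled vertex agrees with the base orientation.
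\end{enumerate}

\begin{lemma}[{cf.~\cite[Section~3]{CMW} and~\cite[Section~2]{WL}}]\label{lem:settle}
Suppose that~\ref{P} holds at the start of round $j$, and let $A$ be an independent set of active vertices. For each $a\in A$, let $E_a$ be a set of unoriented edges at $a$, with $|E_a|\le j-k$ if $a$ is heavy. Then $A$ can be settled so that~\ref{P} still holds and the edges of $E_a$ leave $a$. If $a$ is light, all its unoriented edges are directed out of $a$.
\end{lemma}

\begin{proof}
As $A$ is independent, its vertices can be treated separately. If $a$ is light, then $\pi(a)=j$ and we direct all its unoriented edges outwards. If $a$ is heavy, direct outwards the edges of $E_a$ and the unoriented edges that leave $a$ in the base orientation. By~\ref{P}, $a$ now has at most $k+|E_a|\le j$ outedges. Since $\pi(a)\ge j$, its remaining edges can be oriented to make the outdegree exactly $j$. Every edge newly directed into $a$ agrees with the base orientation.
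\end{proof}

\section{An independent-set lemma}

Every independent set disjoint from a maximum independent set can be matched into it. This is Berge's maximum stable set lemma; see~\cite{LM}. We need a version with a tie-breaking rule, obtained by local search.

\begin{lemma}\label{lem:select}
Given a properly colored graph $H$ with a linear order on its vertices, one can find in polynomial time an independent set $A$ and matchings such that:
\begin{enumerate}[label=(\roman*)]
\item\label{match} for each color class $C$, the set $C\setminus A$ is matched into $A$;
\item\label{order} if $v\notin A$ has only one neighbor in $A$, then that neighbor precedes $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $A=\varnothing$. If~\ref{match} fails for $C$, Hall's theorem gives $S\subseteq C\setminus A$ with $|N(S)\cap A|<|S|$. Replace $A$ by the larger independent set $(A\setminus N(S))\cup S$. If~\ref{order} fails for $v$, put $v$ into $A$ in place of its neighbor. This keeps $|A|$ and lowers the sum of the positions of the vertices of $A$. The process therefore stops after $O(|V(H)|^3)$ steps.
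\end{proof}

\section{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $h=D+1$, $J=k+6h-2$ and $M=J+3h=k+9D+7$. Color $G$ properly by coloring each part greedily with its own $h$ colors. Call an edge \emph{internal} if its ends lie in the same part, and let $i(v)\le D$ be the current number of unoriented internal edges at $v$. We arrange that, at the start of each round $j$ with $-1\le j\le J$,
\begin{equation}\label{eq:inv}
   \gap(v)+i(v)\le\min\{2h,\ j-k-2hp+1\}
   \qquad\text{for every heavy }v\in V_p.
\end{equation}
A heavy vertex has gap at least $1$, so~\eqref{eq:inv} implies
\begin{equation}\label{eq:room}
   i(v)+2hp\le j-k
   \qquad\text{for every heavy }v\in V_p.
\end{equation}
For $j=-1$ this excludes all heavy vertices, and the bound $\pchi(G)\le M$ follows.

\medskip
\noindent\emph{The first $3h$ rounds.} Assign $h$ of the rounds $M,\ldots,J+1$ to each part, in the order
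\[
   V_1,V_2,\ V_1,V_2,\ \ldots,\ V_1,V_2,\quad V_3,V_3,\ldots,V_3.
\]
In a round assigned to $V_p$, settle a maximal independent set among the active vertices of $V_p$, directing its unoriented internal edges outwards. Lemma~\ref{lem:settle} allows this because $J\ge k+D$.

Let $v\in V_p$ be unsettled at the start of round $J$. In each round of $V_p$ in which $v$ was active, it received an internal inedge, so both $\pi(v)$ and $i(v)$ dropped. This happened at most $D<h$ times, so there was a last round $j$ of $V_p$ in which $v$ was inactive. If $t$ rounds of $V_p$ came after it, then now
\[
   \pi(v)\le j-1-t\qquad\text{and}\qquad i(v)\le D-t.
\]
For $p=3$ we have $j=J+1+t$, so $v$ is light. For $p\in\{1,2\}$ we have $j=J+h+3-p+2t$, so $\gap(v)+i(v)\le2h+1-p$. This is~\eqref{eq:inv} for round $J$.

\medskip
\noindent\emph{The remaining rounds.} Suppose that~\eqref{eq:inv} holds for round $j$, where $0\le j\le J$. By~\eqref{eq:room}, no vertex of $V_3$ is heavy. Form a graph $H$ with two copies of each heavy vertex of $V_2$ and one copy of every other active vertex, joining copies of $u$ and $v$ whenever $uv\in E(G)$. Thus a heavy vertex of $V_p$ has $p$ copies. Let the copies inherit their colors, order them with the heavy ones first, and apply Lemma~\ref{lem:select}. By~\ref{match}, the resulting independent set is maximal, so it contains all copies of a vertex or none. Let $A$ be the corresponding independent set of $G$.

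For $a\in A$, let $E_a$ consist of the unoriented internal edges at $a$ and the edges $av$ for which a copy of $v$ is matched to a copy of $a$. At most $2h$ colors occur outside the part of $a$, and each copy of $a$ is matched at most once per color. Hence a heavy $a\in V_p$ has $|E_a|\le i(a)+2hp\le j-k$ by~\eqref{eq:room}, and we settle $A$ by Lemma~\ref{lem:settle}.

Every active vertex outside $A$ receives an inedge from the matchings. So light vertices stay light, and no heavy vertex increases its gap. It remains to check~\eqref{eq:inv} in round $j-1$ for a vertex $v\in V_p\setminus A$ that was heavy in round $j$. The right side of~\eqref{eq:inv} falls by at most $1$, so we are done if $i(v)$ drops or $v$ receives two inedges. We may therefore assume that $v$ has no neighbor in $A\cap V_p$.
\begin{itemize}
\item If $p=2$, the two copies of $v$ have the same color, so they have distinct partners. These lie outside $V_2$, where nothing was duplicated. Hence $v$ receives two inedges.
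\item If $p=1$ and $j<k+4h$, then all heavy vertices lie in $V_1$ by~\eqref{eq:room}. So the neighbors of $v$ in $A$ are light and come after $v$. By~\ref{match} and~\ref{order} there are at least two of them, and each sends $v$ an inedge.
\item If $p=1$ and $j\ge k+4h$, the right side of~\eqref{eq:inv} is $2h$ in both rounds, and the left side has not increased.
\end{itemize}
This proves~\eqref{eq:inv}.

For the running time, we may assume that $k,D\le n=|V(G)|$, since lowering a larger value to $n$ preserves the hypotheses. There are then $O(n)$ rounds, each using a greedy choice or Lemma~\ref{lem:select} on at most $2n$ vertices.
\end{proof}

\section{More colors and graphs on surfaces}

Both proofs in this section begin with the gap capping of Chen, Mohar and Wu~\cite[Lemma~3.4]{CMW}. Let $C_1,\ldots,C_r$ be the classes of a proper coloring, and let $M\ge k+r-1$. For $p=1,\ldots,r$, settle all active vertices of $C_p$ in round $M-p+1$, using Lemma~\ref{lem:settle} with $E_a=\varnothing$. After these \emph{opening rounds},
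\begin{equation}\label{eq:cap}
   \pi(v)\le M-p\qquad\text{for every unsettled }v\in C_p.
\end{equation}

\subsection{A linear bound in the number of colors}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Put $k=\ceil{\mad(G)/2}$, $M=k+6r-7$ and $J=M-2r+1$. Let $\ell(v)$ be the current number of light neighbors of $v$; these are unsettled by definition. We arrange that, at the start of each round $j$ with $-1\le j\le J$,
\begin{equation}\label{eq:light}
   \ell(v)\ge2\gap(v)+r-2\qquad\text{for every heavy }v.
\end{equation}
For $j=-1$ no vertex is light, so by~\eqref{eq:light} no vertex is heavy, as required.

Perform the opening rounds. Then, for $p=1,\ldots,r-1$, do the following in round $j=M-r-p+1$. Take the heavy vertices $a\in C_p$ with $\ell(a)\le j-k$, and add active light vertices for as long as the set can be kept independent. Settle this set by Lemma~\ref{lem:settle}, directing all edges to light neighbors outwards. Each active light vertex that is left receives an inedge, so light vertices stay light. A light vertex that is settled sends an inedge to each unsettled neighbor, so $\ell(v)-2\pi(v)$ does not decrease while $v$ is unsettled.

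Suppose that $v\in C_p$ is heavy in round $J$. It has been heavy since round $M-r$, so $p<r$ by~\eqref{eq:cap}. As $v$ was not taken in round $M-r-p+1$, at that time it had $\ell(v)\ge5r-p-5$, and also $\pi(v)-J\le2r-1-p$ by~\eqref{eq:cap}. Hence in round $J$ we have $\ell(v)-2\gap(v)\ge r+p-3\ge r-2$, which is~\eqref{eq:light}.

From now on~\ref{P} is not needed. In each round $j$ with $0\le j\le J$, apply Lemma~\ref{lem:select} to the graph induced by the active vertices, with the heavy ones first. A heavy $a\in A$ lies on at most $r-1$ matching edges. By~\eqref{eq:light}, it has at least $2\gap(a)-1\ge\gap(a)$ other edges to light neighbors. Direct exactly $\gap(a)$ of these into $a$, and direct all other unoriented edges at $A$ outwards. This settles $A$, and the matchings keep light vertices light.

If a heavy $v\notin A$ has $m\ge1$ neighbors in $A$, then it receives $m$ inedges and its gap falls by $m-1$. Meanwhile $\ell(v)$ falls by at most $2(m-1)$: for $m\ge2$ we have $m\le2(m-1)$, and for $m=1$ the neighbor is heavy by Lemma~\ref{lem:select}\ref{order}. So~\eqref{eq:light} is preserved.
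\end{proof}

\subsection{Graphs on surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Order the vertices so that each has at most $d$ earlier neighbors, and color them greedily with $r=d+1$ colors. As the base orientation, direct each edge towards its earlier end, so that we may take $k=d$. Put $M=5d$ and perform the opening rounds. Let $e(v)$ be the current number of unsettled earlier neighbors of $v$. By~\eqref{eq:cap}, at the start of round $j=4d-1$,
\begin{equation}\label{eq:deg}
   \gap(v)+e(v)\le j-2d+1\qquad\text{for every heavy }v.
\end{equation}

In each remaining round, apply Lemma~\ref{lem:select} to the graph induced by the active vertices, in the chosen order. Each vertex of $A$ lies on at most $d$ matching edges, and~\eqref{eq:deg} gives $d\le j-k$ if any vertex is heavy. So Lemma~\ref{lem:settle} settles $A$ with the matching edges directed outwards. Light vertices stay light, and no heavy vertex increases its gap. If a heavy $v\notin A$ has an earlier neighbor in $A$, then $e(v)$ drops. Otherwise it has at least two later neighbors in $A$. By~\ref{P}, both send it an inedge, so its gap drops. Thus~\eqref{eq:deg} persists until $j=-1$, where it excludes all heavy vertices. Hence $\pchi(G)\le5d$.

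Now let $G$ have Euler genus $\gamma$, and consider a subgraph with $n$ vertices and minimum degree $\delta>6$. By Euler's formula it has at most $3n-6+3\gamma$ edges~\cite{MT}, so $(\delta-6)^2\le(\delta-6)n\le6\gamma$. Therefore $G$ is $\floor{6+\sqrt{6\gamma}}$-degenerate, and the second assertion follows.
\end{proof}

\subsection{Final remarks}

Let $f(D)$ be the best additive term in Theorem~\ref{thm:main}. Together with the construction of Wu and Lu~\cite[Theorem~1.2]{WL}, the theorem gives $6D+5\le f(D)\le9D+7$ for $D\ge1$. For $r$-colorable graphs with $r\ge3$, the best additive term lies between $\floor{5r/2}-2$ and $6r-7$, by~\cite{WWY} and Theorem~\ref{thm:linear}. We do not know the optimal coefficient in either problem.

\end{document}
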